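\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sigmaEss}{\sigma_{\mathrm{ess}}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
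\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The inverse problem for periodically modulated Jacobi matrices]
{The inverse spectral problem for periodically modulated Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which self-adjoint operators are unitarily equivalent to a Jacobi matrix with periodically modulated
entries, for every modulation whose transfer matrix at the origin is not hyperbolic. They are exactly the operators
with simple spectrum whose distance from $x$ is $o(|x|)$ as $x$ tends to infinity in the directions occupied by the
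spectrum of the modulating matrix. If the growth of the entries is fixed in advance, the essential spectrum can still
be any closed set. The main tool is a way of moving all eigenvalues of a Jacobi matrix at once, which we control by
means of an orthogonal polynomial ensemble.
\end{abstract}
\maketitle

\section{Introduction}
Let $(a_n : n \in \NN_0)$ be a sequence of positive numbers and $(b_n : n \in \NN_0)$ a sequence of real numbers.
The \emph{Jacobi matrix} with these parameters is the closure $A$ in $\ell^2(\NN_0)$ of the operator given on finitely
supported sequences by
\[
	(Af)_n = a_{n-1} f_{n-1} + b_n f_n + a_n f_{n+1}, \qquad a_{-1} f_{-1} = 0.
\]
By Stone's theorem \cite{Stone}, every self-adjoint operator with simple spectrum on an infinite-dimensional space is
unitarily equivalent to a Jacobi matrix. Spectral information can therefore come only from restrictions on the
parameters. For unbounded matrices the standard restriction is due to Janas and Naboko \cite{JN}. Fix $N \in \NN$ and
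$N$-periodic sequences $\alpha = (\alpha_n : n \in \ZZ)$ and $\beta = (\beta_n : n \in \ZZ)$, the first positive and
the second real. The matrix $A$ is \emph{modulated by $(\alpha, \beta)$} if
\begin{equation}
	\label{eq:mod}
	a_n \to \infty, \qquad
	\frac{a_{n-1}}{a_n} - \frac{\alpha_{n-1}}{\alpha_n} \to 0, \qquad
	\frac{b_n}{a_n} - \frac{\beta_n}{\alpha_n} \to 0.
\end{equation}
Call a positive sequence $w$ a \emph{scale} if $w_n \to \infty$ and $w_{n+1}/w_n \to 1$. Then \eqref{eq:mod} holds if
and only if there is a scale such that
\begin{equation}
	\label{eq:scale}
	a_n = \big(\alpha_n + o(1)\big) w_n, \qquad b_n = \big(\beta_n + o(1)\big) w_n,
\end{equation}
in which case we say that $A$ is modulated \emph{with scale $w$}.

The known theory of this class is organized by the periodic transfer matrix
\[
	\frakX_0(x) = \frakB_{N-1}(x) \cdots \frakB_0(x), \qquad
	\frakB_n(x) =
	\begin{pmatrix}
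		0 & 1 \\
		-\frac{\alpha_{n-1}}{\alpha_n} & \frac{x - \beta_n}{\alpha_n}
	\end{pmatrix},
\]
evaluated at $x = 0$. Under regularity assumptions on the parameters, such as bounded variation or a Stolz condition,
one has the following picture for self-adjoint $A$.
\begin{enumerate}[leftmargin=3em]
	\item[I.] If $|\tr \frakX_0(0)| < 2$, the spectrum is $\RR$ and it is purely absolutely continuous
	(see \cite{JN, STslow}).
	\item[IIa.] If $\frakX_0(0) = \pm \Id$, the essential spectrum is the real line with at most one bounded gap,
	or it is empty (see \cite{JNS, KM, ST}).
	\item[IIb.] If $\frakX_0(0)$ is similar to a non-trivial Jordan block, the essential spectrum is a half-line,
	the whole line, or empty (see \cite{DN, STjordan, STjordan2, Yafaev}).
	\item[III.] If $|\tr \frakX_0(0)| > 2$, the essential spectrum is empty (see \cite{JN, ST}).
\end{enumerate}
For recent applications to Rabi models see \cite{SZ}. Much less is known without regularity. Random parameters give
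singular continuous and dense point spectra \cite{Breuer}, whereas the explicit unbounded matrices with several
spectral gaps found in \cite{BJN} lie outside the class. \'Swiderski and Trojan \cite[Section 1]{ST} point to the
variety of known examples as a reason to regard periodic modulations as a model for general unbounded Jacobi matrices.
This raises the inverse problem: for a given $(\alpha, \beta)$, which spectra and which spectral types actually occur?

In this article we solve it in cases I, IIa and IIb. Let $\frakA$ be the two-sided periodic Jacobi matrix with
parameters $\alpha$ and $\beta$, acting on $\ell^2(\ZZ)$. Its spectrum is
\[
	\Sigma = \big\{ x \in \RR : |\tr \frakX_0(x)| \leq 2 \big\},
\]
so the three cases together mean that $0 \in \Sigma$. We set
\[
	\Omega = \{ rx : r \geq 0, \ x \in \Sigma \}.
\]
For $0 \in \Sigma$ we have $\Omega = \RR$, unless $0$ is the smallest or the largest point of $\Sigma$, when $\Omega$ is
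a half-line.

\begin{maintheorem}
	\label{thm:A}
	Suppose that $|\tr \frakX_0(0)| \leq 2$. A self-adjoint operator $T$ is unitarily equivalent to a Jacobi matrix
	modulated by $(\alpha, \beta)$ if and only if $T$ has simple spectrum and
	\begin{equation}
		\label{eq:dense}
		\dist\big(x, \sigma(T)\big) = o(|x|) \qquad \text{as } |x| \to \infty, \ x \in \Omega.
	\end{equation}
\end{maintheorem}

Thus periodic modulation imposes exactly one restriction beyond Stone's theorem: the spectrum has no large gaps near
infinity on the logarithmic scale. Nothing is imposed on bounded parts of the spectrum or on the spectral type. The
cases I, IIa and IIb produce the same operators, provided that $\Omega$ is the same, so the differences between them
in the list above come entirely from the regularity assumptions. The hypothesis on the trace cannot be dropped: for
$N = 1$ the essential spectrum in case III is empty even without regularity, see \cite{Chihara} and
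\cite[Section 1]{ST}.

In terms of orthogonal polynomials, Theorem~\ref{thm:A} says that a measure can be multiplied by a positive function so
that it becomes determinate and its recurrence coefficients satisfy \eqref{eq:mod} precisely when its support satisfies
\eqref{eq:dense}. The closest earlier result we know is Totik's theorem for bounded matrices \cite{Totik} (see also
\cite[Section 2.10]{Simon}): every measure whose support is $[-2,2]$ is equivalent to a measure with $a_n \to 1$ and
$b_n \to 0$. There the essential spectrum is dictated by the limits of the parameters. Here it is free, and the support
may be a very sparse discrete set. For $N=1$, sufficient conditions on an absolutely continuous measure for
\eqref{eq:mod} come from the solution of Freud's conjecture \cite{LMS}.

The scale in Theorem~\ref{thm:A} has to depend on $T$, see Remark~\ref{rem:growth}. The next two theorems concern a
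scale given in advance.

\begin{maintheorem}
	\label{thm:B}
	Suppose that $|\tr \frakX_0(0)| \leq 2$. For every scale $w$ and every closed set $F \subset \RR$ there is a
	self-adjoint Jacobi matrix $A$, modulated by $(\alpha, \beta)$ with scale $w$, such that $\sigmaEss(A) = F$.
\end{maintheorem}

\begin{maintheorem}
	\label{thm:C}
	Suppose that $|\tr \frakX_0(0)| \leq 2$, and let $w$ be a non-decreasing scale with $\sum_n 1/w_n = \infty$.
	Every self-adjoint operator $T$ with simple spectrum and $\sigma(T) = \RR$ is unitarily equivalent to a Jacobi
	matrix modulated by $(\alpha, \beta)$ with scale $w$.
\end{maintheorem}

We do not characterize all operators that occur for a fixed scale, nor the discrete spectra that occur in case III.

The sufficiency part of Theorem~\ref{thm:A} is proved in three steps. First, we perturb the modulation so that a slowly
closing gap opens around the origin. This gives a modulated matrix with compact resolvent and localized eigenvectors.
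It is the mechanism behind self-adjointness in the class of Kostyuchenko and Mirzoev \cite{KM}, as analyzed in
\cite[Section 6]{ST}. Second, we move every eigenvalue into $\sigma(T)$. Infinitely many points are moved, by amounts
which need not be summable or even bounded, and the masses have to be corrected by infinitely many factors. With the
right correction, the ratio of the new and the old Hankel determinants is the expectation of a product over the
inversions of a random set. That set is a determinantal process close to $\{0, \ldots, n-1\}$, which gives the required
estimate. This step is the core of the paper. Third, the resulting discrete measure is replaced, little by little, with
a measure in the prescribed class. The scheme of this replacement is Totik's \cite{Totik}. To run it we need bounds that
are uniform over all compactly supported perturbations, and we have to preserve determinacy. The second issue is related
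to measures of infinite index of determinacy, see \cite{BD, Yuditskii}.

The article is arranged as follows. Section~\ref{sec:prelim} contains facts about orthogonal polynomials and an
approximation lemma for periodic modulations. In Section~\ref{sec:class} we show how to change the class of a measure.
Matrices with compact resolvent are built in Section~\ref{sec:gap}, and their eigenvalues are moved in
Section~\ref{sec:move}. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are deduced in Section~\ref{sec:main}.

\subsection*{Notation}
We use $\NN = \{1, 2, \ldots\}$ and $\NN_0 = \{0, 1, \ldots\}$. The standard basis of $\ell^2$ is $(e_n)$, and
$\delta_x$ is the unit mass at $x$. Measures are positive finite Borel measures on $\RR$. A sequence is identified with
the corresponding diagonal operator. The letter $c$ denotes positive constants that may change from line to line, and
$f \lesssim g$ means $f \leq c g$. These constants never depend on the running indices $j$, $k$, $l$, $n$, unless the index is
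said to be fixed. The sequences $\alpha$ and $\beta$ are fixed throughout, and ``modulated'' means modulated by
$(\alpha, \beta)$.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Orthogonal polynomials}
Let $\calM$ be the set of measures with infinite support and all moments finite. For $\mu \in \calM$, let $P_n$ be the
monic orthogonal polynomial of degree $n$, let $s_n(\mu)$ be the sum of its zeros, and put
\[
	h_n(\mu) = \int P_n^2 \ud\mu = \min \Big\{ \int P^2 \ud\mu : P \text{ real and monic of degree } n \Big\},
	\qquad p_n = h_n^{-1/2} P_n.
\]
Both $h_n$ and $s_n$ are continuous functions of finitely many moments. In the orthonormal system $(p_n)$, multiplication
by $x$ acts as the Jacobi matrix $A$ with parameters
\begin{equation}
	\label{eq:ab}
	a_n = \sqrt{h_{n+1}/h_n}, \qquad b_n = s_{n+1} - s_n.
\end{equation}
We call $\mu$ modulated if $A$ is. A \emph{generalized eigenvector} associated with $z \in \CC$ is a solution of
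$a_{n-1} u_{n-1} + b_n u_n + a_n u_{n+1} = z u_n$, $n \geq 1$. The following conditions are equivalent (see
\cite[Chapters 6 and 7]{Schmudgen}): $\mu$ is determinate; $A$ is self-adjoint; some generalized eigenvector is not in
$\ell^2$; for one, or for every, $z \in \CC \setminus \RR$,
\begin{equation}
	\label{eq:det}
	\inf \Big\{ \int |U|^2 \ud\mu : U \text{ is a polynomial}, \ U(z) = 1 \Big\} = 0.
\end{equation}
If they hold, $A$ is unitarily equivalent to multiplication by $x$ in $L^2(\mu)$. They follow from Carleman's condition
$\sum_n 1/a_n = \infty$. By \eqref{eq:det}, a measure in $\calM$ dominated by a determinate measure is determinate.

Given a scale $w$, we compare two measures by means of the pseudometrics
\[
	d_n(\mu, \mu') = \bigg| \log \frac{h_n(\mu')}{h_n(\mu)} \bigg| + \frac{|s_n(\mu') - s_n(\mu)|}{w_n}.
\]
By \eqref{eq:ab}, if $\mu$ is modulated with scale $w$ and $d_n(\mu, \mu') \to 0$, then so is $\mu'$. For ordered
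measures the first term controls the second.

\begin{lemma}
	\label{lem:order}
	If $\mu \leq \mu'$ are in $\calM$, then $h_n(\mu) \leq h_n(\mu')$ and, for $n \geq 1$,
	\[
		|s_n(\mu') - s_n(\mu)|^2 \leq \frac{h_n(\mu)}{h_{n-1}(\mu)} \bigg( \frac{h_n(\mu')}{h_n(\mu)} - 1 \bigg).
	\]
\end{lemma}
\begin{proof}
	Let $P$ be the $n$th monic orthogonal polynomial for $\mu'$. Then $P - P_n$ has degree less than $n$, and its
	coefficient at $x^{n-1}$ is $s_n(\mu) - s_n(\mu')$. Hence
	\[
		h_n(\mu') \geq \int P^2 \ud\mu = h_n(\mu) + \int (P - P_n)^2 \ud\mu
		\geq h_n(\mu) + |s_n(\mu') - s_n(\mu)|^2 h_{n-1}(\mu). \qedhere
	\]
\end{proof}

\subsection{Periodic modulation}
The next lemma says that, at a small cost, any fixed number of zeros of $p_n$ can be put at prescribed points. For one
zero it is a form of the subexponential growth of orthogonal polynomials found in \cite{NTZ}.

\begin{lemma}
	\label{lem:filter}
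	Suppose that $0 \in \Sigma$. For every $m \in \NN$ there is an integer $K = K(m) \geq m$ with the following
	property. Let $\mu \in \calM$, $n \geq K$ and $r > 0$ be such that
	\[
		\Big| \frac{a_k}{r} - \alpha_k \Big| + \Big| \frac{b_k}{r} - \beta_k \Big| \leq \frac{1}{K}
		\qquad \text{for } |k - n| \leq K.
	\]
	Then for any $x_1, \ldots, x_m \in [-r/K, r/K]$ there is $Q = \sum_{k < n} q_k p_k$ with real coefficients,
	$\sum_k |q_k| \leq K r^{-m}$, such that
	\[
		(x - x_1) \cdots (x - x_m) Q = p_n + E, \qquad \deg E < n, \qquad \|E\|_{L^2(\mu)} \leq \frac{1}{m}.
	\]
\end{lemma}
\begin{proof}
	Fix $i \in \{0, \ldots, N-1\}$. We claim that the vectors $\frakA^m f$, with $f$ finitely supported in
	$(-\infty, i-m]$, are dense in $\ell^2(\ZZ \cap (-\infty, i])$. Let $g$ be an element of this space orthogonal to
	all of them, so that $\frakA^m g = 0$ on $(-\infty, i-m]$. Both eigenvalues of $\frakX_0(0)$ have modulus one, so no
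	non-zero solution of $\frakA u = 0$ is square summable at $-\infty$. Therefore $\frakA^{m-1} g = 0$ on
	$(-\infty, i-m+1]$. After $m$ such steps we get $g = 0$, which proves the claim.

	Choose a real $f$ as above with $\|\frakA^m f - e_i\| < \frac{1}{8m}$. For $n \equiv i \pmod N$, let $\tilde{f}$ be
	the translate of $f$ by $n - i$. If $K$ is large enough, the vector
	$g = r^{-m} (A - x_1) \cdots (A - x_m) \tilde{f}$ is supported in $[0, n]$ and $\|g - e_n\| < \frac{1}{4m}$. In
	particular $g_n \geq \frac{3}{4}$, and we may take $q_k = r^{-m} \tilde{f}_k / g_n$.
\end{proof}

\begin{corollary}
	\label{cor:filter}
	Suppose that $0 \in \Sigma$ and that $\mu \in \calM$ is modulated.
	\begin{enumerate}[(i), leftmargin=2em]
		\item For every $R > 0$ we have $\int_{[-R, R]} p_n^2 \ud\mu \to 0$.
		\item For every finite set $Y \subset \RR$ we have $h_n(\mu + \tau)/h_n(\mu) \to 1$, uniformly over all measures
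		$\tau$ supported in $Y$.
	\end{enumerate}
\end{corollary}
\begin{proof}
	For fixed $m$ and $x_1, \ldots, x_m$, Lemma~\ref{lem:filter} applies to all large $n$ with $r = w_n$. Taking
	$x_1 = \ldots = x_m = 0$, we see that the square root of the integral in (i) is at most
	$m^{-1} + K R^m w_n^{-m}$. If $Y \subset \{x_1, \ldots, x_m\}$, then $p_n + E$ vanishes on $Y$, so the ratio in (ii)
	is at most $1 + m^{-2}$. In both cases $m$ can be arbitrarily large.
\end{proof}

\section{Changing the class of a measure}
\label{sec:class}
Our measures will be limits of successive modifications. The following lemma takes care of the passage to the limit.

\begin{lemma}
	\label{lem:limit}
	Let $\mu_* \in \calM$ be modulated with scale $w$. Let $\calC_0, \calC_1, \ldots$ be sets of determinate measures
	in $\calM$ such that, for each fixed $j$,
	\begin{equation}
		\label{eq:unif}
		\lim_{n \to \infty} \sup_{\mu' \in \calC_j} d_n(\mu', \mu_*) = 0.
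	\end{equation}
	Suppose that measures $\mu^{(j)} \in \calC_j$ are selected one after another, and that at each step any finitely many
	moments of $\mu^{(j+1)}$ can be made arbitrarily close to those of $\mu^{(j)}$. Then the selection can be made so that
	all moments of $\mu^{(j)}$ converge, and every $\mu \in \calM$ with the limiting moments is determinate and modulated
	with scale $w$.
\end{lemma}
\begin{proof}
	Choose $M_0 < M_1 < \ldots$ so that $d_n(\mu', \mu_*) \leq 2^{-j}$ for $n \geq M_j$ and $\mu' \in \calC_j$. Once
	$\mu^{(j)}$ is selected, use \eqref{eq:det} to find a polynomial $U_j$ with $U_j(\ui) = 1$ and
	$\int |U_j|^2 \ud\mu^{(j)} \leq 2^{-j}$. Then select $\mu^{(j+1)}$ so that
	$d_n(\mu^{(j+1)}, \mu^{(j)}) \leq 2^{-j}$ for $n < M_{j+1}$, and so that the integrals of $x^l$ and $|U_l|^2$, for
	$l \leq j$, change by at most $2^{-j}$. The moments converge. If $\mu$ has the limiting moments, then
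	$\int |U_j|^2 \ud\mu \leq 3 \cdot 2^{-j}$, and $d_n(\mu, \mu_*) \leq 3 \cdot 2^{-j}$ for $M_j \leq n < M_{j+1}$.
\end{proof}

\begin{definition}
	A modulated measure $\mu_* \in \calM$ is \emph{stable} if
	\begin{enumerate}[leftmargin=3em]
		\item[(S1)] for every $R > 0$ we have $h_n(\mu_* + \tau)/h_n(\mu_*) \to 1$, uniformly over all measures $\tau$
		supported in $[-R, R]$ with $\tau(\RR) \leq R$;
		\item[(S2)] $\mu_* + \tau$ is determinate for every compactly supported measure $\tau$.
	\end{enumerate}
\end{definition}

\begin{theorem}
	\label{thm:class}
	Suppose that $0 \in \Sigma$, and let $\mu_*$ be a stable measure, modulated with scale $w$. If $T$ is a self-adjoint
	operator with simple spectrum and $\supp \mu_* \subset \sigma(T)$, then $T$ is unitarily equivalent to a Jacobi
	matrix modulated with scale $w$.
\end{theorem}
\begin{proof}
	The operator $T$ is unitarily equivalent to multiplication by $x$ in $L^2(\nu)$, where $\supp \nu = \sigma(T)$, and
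	$\nu$ may be replaced with any equivalent measure. So we need a determinate measure, modulated with scale $w$, which
	is equivalent to $\nu$. Put
	\[
		g_0 = 1, \qquad g_j = \prod_{l=1}^j \Big( 1 - \tfrac{1}{2} \mathbf{1}_{[-l, l]} \Big).
	\]
	Then $2^{-j} \leq g_j \leq 1$, $g_j = 1$ outside $[-j, j]$, and $g_j \to 0$ pointwise. Let $\calC_j$ consist of the
	measures $g_j \mu_* + \tau$, where $\tau$ is supported in $[-j-1, j+1]$ and $\tau(\RR) \leq \mu_*(\RR) + 1$. By (S2)
	they are determinate.

	To check \eqref{eq:unif}, let $P_n$ and $p_n$ correspond to $\mu_*$. For any real monic $P$ of degree $n$, the
	Cauchy--Schwarz inequality gives
	\[
		h_n(\mu_*)^2 = \Big( \int P P_n \ud\mu_* \Big)^2
		\leq \int P^2 g_j \ud\mu_* \cdot h_n(\mu_*) \Big( 1 + 2^j \int_{[-j,j]} p_n^2 \ud\mu_* \Big).
	\]
	Hence $h_n(g_j \mu_*)/h_n(\mu_*) \to 1$ by Corollary~\ref{cor:filter}(i). Since
	$g_j \mu_* \leq g_j \mu_* + \tau \leq \mu_* + \tau$, condition (S1) shows that $h_n(\mu')/h_n(g_j \mu_*) \to 1$
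	uniformly over $\mu' \in \calC_j$. Applying Lemma~\ref{lem:order} to the pairs $g_j \mu_* \leq \mu'$ and
	$g_j \mu_* \leq \mu_*$, we obtain \eqref{eq:unif}.

	Now we select $\mu^{(j)} = g_j \mu_* + \tau_j$, starting with $\tau_0 = 0$ and keeping
	$\mu^{(j)}(\RR) < \mu_*(\RR) + 1$. The measure $(g_j - g_{j+1}) \mu_*$ is supported in
	$[-j-1, j+1] \cap \supp \nu$. It is therefore a weak limit of measures equivalent to the restriction of $\nu$ to
	$[-j-2, j+2]$. Indeed, approximate it by finitely many atoms in its support, replace each atom by a multiple of the
	restriction of $\nu$ to a small neighborhood, and add a small multiple of the restriction of $\nu$ to $[-j-2, j+2]$.
	We take such an approximation as $\tau_{j+1} - \tau_j$. Then any finitely many moments of $\mu^{(j+1)}$ can be made
	arbitrarily close to those of $\mu^{(j)}$, and Lemma~\ref{lem:limit} applies.

	The measures $\tau_j$ increase to a measure $\mu$ equivalent to $\nu$. Their even moments are bounded, so
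	$\mu \in \calM$ and the moments of $\tau_j$ converge to those of $\mu$. The moments of $g_j \mu_*$ tend to zero.
	Thus $\mu$ has the limiting moments, and the theorem follows.
\end{proof}

\section{Opening a gap}
\label{sec:gap}
In this section $0 \in \Sigma$, and $(t_n : n \in \NN_0)$ is a sequence such that
\begin{equation}
	\label{eq:t}
	t_0 = 1, \qquad 0 \leq t_{n+1} - t_n \leq \frac{1}{n+1}, \qquad t_n \to \infty.
\end{equation}
Such a sequence can grow as slowly as we wish: for a non-decreasing unbounded sequence $T_n \geq 1$, the rule
$t_{n+1} = \min \{ t_n + \frac{1}{n+1}, T_{n+1} \}$ gives \eqref{eq:t} and $t_n \leq T_n$. We will often use that
\begin{equation}
	\label{eq:slow}
	t_k - t_n \leq \log (k/n) \quad (k \geq n \geq 1), \qquad t_n \leq 2 + \log n.
\end{equation}
Moreover, $w$ is a scale such that
\begin{equation}
	\label{eq:w}
	t_n \log \frac{w_{n+1}}{w_n} \to 0, \qquad\text{and}\qquad w_n \geq t_n^3 \quad \text{for large } n.
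\end{equation}
We set
\[
	\Gamma_n = \sum_{k < n} \frac{1}{t_k}, \qquad \rho_n = \frac{w_n}{t_n^2}.
\]
Then $\rho_n \to \infty$, and for every $\epsilon > 0$ there is $c_\epsilon$ such that
\begin{equation}
	\label{eq:tempered}
	\Big| \log \frac{w_n}{w_k} \Big| + \Big| \log \frac{t_n}{t_k} \Big|
	\leq \epsilon |\Gamma_n - \Gamma_k| + c_\epsilon, \qquad n, k \geq 0.
\end{equation}

\begin{lemma}
	\label{lem:solutions}
	There are Jacobi parameters $\tilde{\alpha}_n = \alpha_n + O(t_n^{-1})$, $\tilde{\beta}_n = \beta_n + O(t_n^{-1})$,
	and two real generalized eigenvectors $\phi^\pm$ for these parameters, associated with $0$, such that
	\[
		|\phi^\pm_n| \lesssim \sqrt{t_n} \, e^{\pm \Gamma_n}, \qquad
		\tilde{\alpha}_n \big( \phi^-_n \phi^+_{n+1} - \phi^-_{n+1} \phi^+_n \big) = 1, \qquad
		\tilde{\beta}_0 \phi^+_0 + \tilde{\alpha}_0 \phi^+_1 = 0.
	\]
	Moreover, for large $n$, the product $\phi^+_n \phi^+_{n+1}$ is negative if $\Omega = [0, \infty)$, and positive if
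	$\Omega = (-\infty, 0]$.
\end{lemma}
\begin{proof}
	We prescribe the solutions and read off the parameters. Write $[f, g]_{n,k} = f_n g_k - f_k g_n$. If
	$[\phi^-, \phi^+]_{n,n+1} > 0$ for all $n$, then both $\phi^-$ and $\phi^+$ are generalized eigenvectors associated
	with $0$ for
	\[
		\tilde{\alpha}_n = \frac{1}{[\phi^-, \phi^+]_{n,n+1}}, \qquad
		\tilde{\beta}_n = -\tilde{\alpha}_{n-1} \tilde{\alpha}_n [\phi^-, \phi^+]_{n-1,n+1} \quad (n \geq 1).
	\]
	The same formulas recover $\alpha$ and $\beta$ from any two solutions $u, v$ of $\frakA u = 0$ with
	$\alpha_n [u,v]_{n,n+1} = 1$. So for large $n$ it is enough to arrange that
	\begin{equation}
		\label{eq:bracket}
		[\phi^-, \phi^+]_{n,n+l} = [u, v]_{n,n+l} + O(t_n^{-1}), \qquad l = 1, 2.
	\end{equation}
	In cases I and IIa the solutions $u, v$ are bounded, and we take $\phi^-_n = e^{-\Gamma_n} u_n$ and
	$\phi^+_n = e^{\Gamma_n} v_n$.

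	In case IIb we can choose $u_n = \varepsilon f_n$ and $v_n = n f_n + y_n$, where $\varepsilon \in \{-1, 1\}$ and the
	sequences $f$, $y$ are $2N$-periodic. We take
	\[
		\phi^-_n = \varepsilon \sqrt{\tfrac{t_n}{2}} \, e^{-\Gamma_n} \Big( f_n - \frac{y_n}{t_n} \Big), \qquad
		\phi^+_n = \sqrt{\tfrac{t_n}{2}} \, e^{\Gamma_n} \Big( f_n + \frac{y_n}{t_n} \Big).
	\]
	Since $t_{n+l}^{-1} = t_n^{-1} + O(t_n^{-2})$ and $\Gamma_{n+l} - \Gamma_n = l t_n^{-1} + O(t_n^{-2})$, we get
	\[
		[\phi^-, \phi^+]_{n,n+l} = \varepsilon \big( l f_n f_{n+l} + [f, y]_{n,n+l} \big) + O(t_n^{-1}),
	\]
	which is \eqref{eq:bracket}. If $\Omega$ is a half-line, then $0$ is an extreme point of $\Sigma$. By the
	Perron--Frobenius theorem, applied to $\frakA$ on $2N$-periodic sequences, we are then in case IIb, and
	$f_n f_{n+1}$ is negative for all $n$ if $0 = \min \Sigma$, and positive for all $n$ if $0 = \max \Sigma$. This gives
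	the statement on signs.

	It remains to adjust the initial terms. Take $n_0 \geq 1$ such that $\phi^+_{n_0} \neq 0$ and
	$[\phi^-, \phi^+]_{n,n+1} > 0$ for $n \geq n_0$. For $n = n_0 - 1, \ldots, 0$, put $\phi^+_n = 1$ and choose
	$\phi^-_n$ so that $[\phi^-, \phi^+]_{n,n+1} = 1$. Finally, set $\tilde{\beta}_0 = -\tilde{\alpha}_0 \phi^+_1$.
\end{proof}

Let $A_0$ be the Jacobi matrix with parameters
\begin{equation}
	\label{eq:A0}
	a_n = \tilde{\alpha}_n \sqrt{w_n w_{n+1}}, \qquad b_n = \tilde{\beta}_n w_n.
\end{equation}
It is modulated with scale $w$. The estimate below is of Combes--Thomas type \cite{CT}.

\begin{proposition}
	\label{prop:resolvent}
	The operator $A_0$ is self-adjoint, it has a compact inverse, and all but finitely many of its eigenvalues lie in
	$\Omega$. There is $c_0$ such that
	\begin{equation}
		\label{eq:CT}
		\big\| e^{\varphi} \rho A_0^{-1} e^{-\varphi} \big\| \leq c_0
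	\end{equation}
	for every bounded real sequence $\varphi$ with $|\varphi_{n+1} - \varphi_n| \leq \frac{1}{2 t_n}$.
\end{proposition}
\begin{proof}
	The sequences $\chi^\pm_n = \phi^\pm_n / \sqrt{w_n}$ are generalized eigenvectors of $A_0$ associated with $0$, their
	Wronskian equals one, and $\chi^+$ satisfies the boundary condition. The Wronskian identity gives
	$|\phi^+_n| + |\phi^+_{n+1}| \gtrsim e^{\Gamma_n} / \sqrt{t_n}$. By \eqref{eq:tempered}, $\chi^+$ is unbounded, so
	$A_0$ is self-adjoint and $0$ is not its eigenvalue. Let $G$ be the Green's matrix,
	$G_{nk} = -\chi^+_{\min(n,k)} \chi^-_{\max(n,k)}$. By \eqref{eq:tempered},
	\[
		e^{\varphi_n} \rho_n |G_{nk}| e^{-\varphi_k}
		\lesssim \frac{w_n}{t_n^2} \sqrt{\frac{t_n t_k}{w_n w_k}} \, e^{-|\Gamma_n - \Gamma_k|/2}
		\lesssim \frac{e^{-|\Gamma_n - \Gamma_k|/4}}{\max(t_n, t_k)}.
	\]
	The sums of the right-hand side over $n$ and over $k$ are bounded, so Schur's test applies. In particular $\rho G$ is
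	bounded, whence $G$ is compact and $G = A_0^{-1}$. This proves \eqref{eq:CT}.

	If $f$ is real and finitely supported far enough from the origin, and $\Omega$ is a half-line, then summation by parts
	gives
	\[
		\langle A_0 f, f \rangle =
		-\sum_n a_n \chi^+_n \chi^+_{n+1} \Big( \frac{f_{n+1}}{\chi^+_{n+1}} - \frac{f_n}{\chi^+_n} \Big)^2.
	\]
	By Lemma~\ref{lem:solutions} this number lies in $\Omega$. Since such $f$ span a subspace of finite codimension in a
	core of $A_0$, only finitely many eigenvalues are outside $\Omega$.
\end{proof}

\begin{proposition}
	\label{prop:growth}
	Suppose that the parameters $a'$, $b'$ of a measure $\mu' \in \calM$ satisfy
	\begin{equation}
		\label{eq:close}
		|a_n' - a_n| + |b_n' - b_n| \leq w_n t_n^{-3} \qquad \text{for large } n,
	\end{equation}
	and let $(p_n)$ be its orthonormal polynomials. Then, for each fixed $R > 0$ and $z \in \CC \setminus \RR$,
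	\[
		\sup_{|x| \leq R} |p_n(x)| \lesssim e^{2 \Gamma_n}, \qquad
		|p_{n-1}(z)| + |p_n(z)| \gtrsim e^{\Gamma_n/3}.
	\]
\end{proposition}
\begin{proof}
	Let $u$ be a generalized eigenvector for $a', b'$ associated with a point of a fixed compact subset of $\CC$. Put
	\[
		\Phi_n =
		\begin{pmatrix}
			e^{-\Gamma_n} \phi^+_{n-1} & e^{\Gamma_n} \phi^-_{n-1} \\
			e^{-\Gamma_n} \phi^+_n & e^{\Gamma_n} \phi^-_n
		\end{pmatrix},
		\qquad
		Z_n = \Phi_n^{-1}
		\begin{pmatrix}
			\sqrt{w_{n-1}} \, u_{n-1} \\
			\sqrt{w_n} \, u_n
		\end{pmatrix}.
	\]
	By Lemma~\ref{lem:solutions}, $\|\Phi_n^{\pm 1}\| \lesssim \sqrt{t_n}$. By \eqref{eq:close} and \eqref{eq:w}, the
	sequence $\sqrt{w_n} \, u_n$ satisfies a recurrence whose coefficients differ from $\tilde{\alpha}_n$,
	$\tilde{\beta}_n$ by $O(t_n^{-3})$. Hence
	\[
		Z_{n+1} = \Big( \diag\big( e^{1/t_n}, e^{-1/t_n} \big) + O(t_n^{-2}) \Big) Z_n.
	\]
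	So $\|Z_{n+1}\| \leq e^{2/t_n} \|Z_n\|$ for large $n$, which gives the upper bound.

	For large $n$ the cone of vectors $(\xi_1, \xi_2)$ with $|\xi_2| \leq |\xi_1|$ is invariant, and on it each step
	multiplies $|\xi_1|$ by at least $e^{1/(2t_n)}$. By \eqref{eq:tempered}, there is a generalized eigenvector associated
	with $z$ such that $|u_{n-1}| + |u_n| \gtrsim e^{\Gamma_n/3}$. It is a linear combination of $p_n(z)$ and
	$\int p_n(x) (x-z)^{-1} \ud\mu'(x)$. The latter sequence is in $\ell^2$ by Bessel's inequality, and the lower bound
	follows.
\end{proof}

\section{Moving the eigenvalues}
\label{sec:move}
The aim of this section is the following theorem.

\begin{theorem}
	\label{thm:move}
	Suppose that $0 \in \Sigma$. Let $\Lambda \subset \RR$ be a closed set such that $\dist(x, \Lambda) = o(|x|)$ as
	$|x| \to \infty$, $x \in \Omega$. Then there is a stable measure supported in $\Lambda$.
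\end{theorem}

\subsection{Choice of the scale}
Let $K(m)$ be as in Lemma~\ref{lem:filter}. For $t \geq 1$, let $m(t)$ be the largest integer $m \in [1, t]$ with
$K(3m)^3 \leq t$, and let $m(t) = 1$ if there is none. The function $m(t)$ is non-decreasing and unbounded. Choose
$(t_n)$ satisfying \eqref{eq:t} and growing so slowly that, for large $n$,
\begin{equation}
	\label{eq:net}
	\dist(x, \Lambda) \leq e^{-t_n^7} |x| \qquad \text{for all } x \in \Omega, \ |x| \geq n.
\end{equation}
We set
\[
	w_n = \exp \bigg( \sum_{k < n} \frac{1}{t_k m(t_k)} \bigg).
\]
Then
\begin{equation}
	\label{eq:rate}
	\frac{1}{t_n^2} \leq \log \frac{w_{n+1}}{w_n} \leq \frac{1}{t_n}, \qquad
	\Gamma_n \leq m(t_n) \log w_n.
\end{equation}
By \eqref{eq:slow}, $w$ is a scale satisfying \eqref{eq:w}, and for large $n$ the sequence $\rho_n$ is increasing with
$\rho_n \geq n^2$.

Let $A_0$ be given by \eqref{eq:A0}. Its eigenvalues are simple. We list them so that
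$|\lambda_0| \leq |\lambda_1| \leq \ldots$, and denote by $\psi_j$ the corresponding real unit eigenvectors. The spectral
measure of $A_0$ is
\[
	\mu_0 = \sum_{j} \omega_j \delta_{\lambda_j}, \qquad \omega_j = \psi_j(0)^2.
\]

\subsection{Localization and separation}
The proof of part (iii) below follows an idea of Kirsch and Simon \cite{KS}.

\begin{claim}
	\label{clm:eigen}
	The following statements hold.
	\begin{enumerate}[(i), leftmargin=2em]
		\item $\rho_j \lesssim |\lambda_j| \lesssim w_j$.
		\item For all $j$ and $n$,
		\[
			\sum_{l \geq n} \psi_j(l)^2 \leq e^{c t_j^3 - (\Gamma_n - \Gamma_j)}, \qquad
			\sum_{l < n} \psi_j(l)^2 \leq e^{c t_j^3 - 2(j - n)}.
		\]
		\item If $j$ is large, then $|\lambda_j - \lambda_k| \geq e^{-t_j^6} |\lambda_j|$ for all $k \neq j$.
	\end{enumerate}
\end{claim}
\begin{proof}
	Let $\Pi_k$ be the orthogonal projection onto the span of $e_0, \ldots, e_k$. We have $\|A_0 \Pi_j\| \lesssim w_j$,
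	and \eqref{eq:CT} gives $\|(\Id - \Pi_{j-1}) A_0^{-1}\| \lesssim 1/\rho_j$. So (i) follows from the min-max principle.

	Let $j$ be large, $t = t_j$ and $L = \lceil t^3 \rceil$. Let $\lambda$ be any eigenvalue with
	$\frac{1}{2} |\lambda_j| \leq |\lambda| \leq 2 |\lambda_j|$, and let $\psi$ be its real unit eigenvector. By
	\eqref{eq:rate} and \eqref{eq:slow}, the ratios $w_{j+L}/w_j$ and $w_j/w_{j-L}$ are at least $e^{t/2}$. In view of
	(i),
	\begin{equation}
		\label{eq:window}
		\rho_k \geq 2 c_0 |\lambda| \quad (k \geq j+L), \qquad
		\|\Pi_k A_0\| \leq \frac{|\lambda_j|}{100} \quad (k \leq j - L).
	\end{equation}
	For $n \geq j + L$, apply \eqref{eq:CT} with $\varphi_k = \frac{1}{2} \max \{0, \Gamma_{\min(k,n)} - \Gamma_{j+L}\}$.
	Since $\psi = \lambda A_0^{-1} \psi$, the norm $y$ of the restriction of $e^\varphi \psi$ to $[j+L, \infty)$ satisfies
	\[
		2 c_0 |\lambda| y \leq \|\rho e^\varphi \psi\| \leq c_0 |\lambda| \, \|e^\varphi \psi\| \leq c_0 |\lambda| (1 + y),
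	\]
	so $y \leq 1$. Next, for $k \leq j - L$ we have $\lambda \Pi_k \psi = \Pi_k A_0 \Pi_{k+1} \psi$, so
	$\|\Pi_k \psi\| \leq e^{-1} \|\Pi_{k+1} \psi\|$. Consequently, for all $n$,
	\begin{equation}
		\label{eq:decay}
		\sum_{l \geq n} \psi(l)^2 \leq e^{-(\Gamma_n - \Gamma_{j+L})}, \qquad
		\sum_{l < n} \psi(l)^2 \leq e^{-2(j - L - n)}.
	\end{equation}
	This gives (ii) for large $j$. For each of the remaining $j$, the second estimate in (ii) is trivial, and the first
	follows by the same argument with a larger $L$.

	To prove (iii), suppose that $|\lambda_k - \lambda_j| = \epsilon |\lambda_j|$ with $k \neq j$ and
	$\epsilon \leq \frac{1}{2}$. Put $l = j - 2L$ and $J = [j - 2L, j + 2L]$. Let $A_{0,l}$ be the upper left $l \times l$
	block of $A_0$, and let $p_n$ correspond to $\mu_0$. By \eqref{eq:window}, for $z \in \{\lambda_j, \lambda_k\}$ we have
	$p_l(z) \neq 0$, and the two numbers
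	\[
		\frac{p_{l-1}(z)}{p_l(z)} = a_{l-1} \big\langle (z - A_{0,l})^{-1} e_{l-1}, e_{l-1} \big\rangle
	\]
	lie in $[-1, 1]$ and differ by at most $\epsilon$. Let $f$ and $g$ be the eigenvectors for $\lambda_j$ and $\lambda_k$
	normalized by $f_l = g_l = 1$. For $n \in J$ we have $|\lambda_j|/a_n \lesssim w_j/w_l \leq e^{c t^2}$. So on $J$ the
	one-step transfer matrices at $\lambda_j$ and $\lambda_k$ have norms at most $e^{c t^2}$ and differ by at most
	$\epsilon e^{c t^2}$. After $4L$ steps we obtain
	\[
		\|f - g\|_{\ell^2(J)} \leq \epsilon e^{c t^5}.
	\]
	On the other hand, $f$ is orthogonal to $g$, and by \eqref{eq:decay} each of them has at most a quarter of its squared
	norm outside $J$. Hence $\|f - g\|^2_{\ell^2(J)} \geq \frac{1}{2} (\|f\|^2 + \|g\|^2) \geq 1$. Thus
	$\epsilon \geq e^{-c t^5}$, which proves (iii).
\end{proof}

\begin{claim}
	\label{clm:targets}
	There are distinct points $\lambda'_j \in \Lambda$, $j \geq 0$, and a constant $c_1$, such that for
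	$\theta_j = c_1 e^{-t_j^6}$ and all $0 \leq k < j$,
	\[
		|\lambda'_k - \lambda_k| \leq \theta_k |\lambda_k|, \qquad
		\bigg| \log \bigg( \frac{\lambda_j - \lambda_k}{\lambda'_j - \lambda'_k} \bigg)^2 \bigg| \leq \theta_j.
	\]
\end{claim}
\begin{proof}
	For $j \geq j_0$, with $j_0$ large, we have $\lambda_j \in \Omega$ and $|\lambda_j| \geq j$. Let $\lambda'_j$ be a
	point of $\Lambda$ nearest to $\lambda_j$. By \eqref{eq:net}, $|\lambda'_j - \lambda_j| \leq e^{-t_j^7} |\lambda_j|$.
	Leave the points $\lambda_k'$, $k < j_0$, unspecified for a moment. For large $j$ and every $k \leq j$,
	\begin{equation}
		\label{eq:shift}
		|\lambda'_k - \lambda_k| \leq e^{-t_j^7/2} |\lambda_j|.
	\end{equation}
	Indeed, if $k \geq j/2$, then $t_k \geq t_j - 1$ and $|\lambda_k| \leq |\lambda_j|$. If $k < j/2$, then by
	\eqref{eq:rate} and Claim~\ref{clm:eigen}(i),
	\[
		|\lambda'_k - \lambda_k| \lesssim w_k \lesssim t_j^2 e^{-j/(2 t_j^2)} |\lambda_j|,
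	\]
	and we use $t_j \leq 2 + \log j$. By \eqref{eq:shift} and Claim~\ref{clm:eigen}(iii), the points $\lambda'_j$,
	$j \geq j_0$, are distinct if $j_0$ is large enough.

	They leave out infinitely many points of $\Lambda$. To see this, let $y_j$ be a point of $\Lambda$ nearest to
	$(1 + \frac{1}{2} e^{-t_j^6}) \lambda_j$. If $y_j = \lambda'_k$ for a large $j$ and some $k \geq j_0$, then
	$k \geq j/2$, and so $|\lambda_k - \lambda_j| = (\frac{1}{2} + o(1)) e^{-t_j^6} |\lambda_j|$. This is impossible both
	for $k = j$ and for $k \neq j$. We choose distinct $\lambda'_0, \ldots, \lambda'_{j_0 - 1}$ among the points left out.
	For large $j$ the required estimates follow from \eqref{eq:shift} and Claim~\ref{clm:eigen}(iii), and finitely many
	$j$ are absorbed by $c_1$.
\end{proof}

\subsection{The new measure}
We define
\begin{equation}
	\label{eq:mustar}
	\mu_* = \sum_j \omega'_j \delta_{\lambda'_j}, \qquad
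	\omega'_j = \omega_j \prod_{k < j} \bigg( \frac{\lambda_j - \lambda_k}{\lambda'_j - \lambda'_k} \bigg)^2.
\end{equation}

\begin{claim}
	\label{clm:main}
	We have $\mu_* \in \calM$, and $d_n(\mu_*, \mu_0) \leq e^{-t_n^5}$ for large $n$.
\end{claim}
\begin{proof}
	Let $n$ be large and $t = t_n$. For $S \subset \NN_0$ with $n$ elements, put
	\[
		\calW(S) = \prod_{j \in S} \omega_j \prod_{\substack{k, j \in S \\ k < j}} (\lambda_j - \lambda_k)^2,
	\]
	and define $\calW'(S)$ in the same way using $\omega'$ and $\lambda'$. By Heine's formulas (see
	\cite[Section 2.2]{Szego}), the Hankel determinant $D_n = h_0 \cdots h_{n-1}$ and the monic orthogonal polynomial of
	$\mu_0$ are given by
	\[
		D_n(\mu_0) = \sum_{|S| = n} \calW(S), \qquad P_n(x) = \EE \prod_{j \in S} (x - \lambda_j),
	\]
	where $S$ is the random set with law $\PP(S) = \calW(S)/D_n(\mu_0)$. Since $\PP(S)$ is the square of
	$\det (\psi_j(l))_{j \in S,\, l < n}$, the set $S$ is a determinantal process whose kernel is the projection
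	$\calK_{jk} = \sum_{l < n} \psi_j(l) \psi_k(l)$, and its complement is determinantal with kernel $\Id - \calK$ (see
	\cite{Lyons}). By Hadamard's inequality, the probability that $S$ contains a given finite set is at most the product of
	the probabilities for its points. Expanding the product, for non-negative $g_j$ we get
	\begin{equation}
		\label{eq:hadamard}
		\EE \prod_{j \in S} (1 + g_j) \leq \exp \Big( \sum_j g_j \PP(j \in S) \Big),
	\end{equation}
	and the same holds for the complement of $S$. Next, $\PP(j \in S) = \calK_{jj}$, so Claim~\ref{clm:eigen}(ii) yields
	\begin{equation}
		\label{eq:onepoint}
		\PP(k \notin S) \leq e^{c t^3 - (\Gamma_n - \Gamma_k)} \quad (k < n), \qquad
		\PP(j \in S) \leq e^{c t^3 - (j - n)} \quad (j \geq n).
	\end{equation}
	In the second estimate we used $t_j^3 \lesssim t^3 + (j-n)/n$, which follows from \eqref{eq:slow}. We also record that
	\begin{equation}
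		\label{eq:theta}
		\theta_k e^{-(n-k)/(4t^2)} \lesssim e^{-(t-1)^6}, \qquad 0 \leq k \leq n,
	\end{equation}
	because $t_k \geq t - 1$ for $k \geq n/2$, while $n/(8t^2) \geq t^6$.

	The masses in \eqref{eq:mustar} were chosen so that only the inversions of $S$ contribute to the ratio of weights:
	\[
		\Theta(S) := \frac{\calW'(S)}{\calW(S)}
		= \prod_{j \in S} \prod_{\substack{k < j \\ k \notin S}}
		\bigg( \frac{\lambda_j - \lambda_k}{\lambda'_j - \lambda'_k} \bigg)^2.
	\]
	Let $H = [0, n) \setminus S$ and $I = S \cap [n, \infty)$. Both sets have the same number $r$ of elements, and
	$r^2 \leq 2 \sum_{j \in I} (j - n + 1)$. For $j \in I$ there are at most $j - n + r$ indices $k < j$ outside $S$. Since
	$\theta_j$ is non-increasing, Claim~\ref{clm:targets} gives
	\[
		|\log \Theta| \leq X := \sum_{k \in H} \xi_k + \sum_{j \in I} \xi_j,
	\]
	where
	\[
		\xi_k = \sum_{k < l < n} \theta_l \quad (k < n), \qquad \xi_j = 3 \theta_n (j - n + 1) \quad (j \geq n).
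	\]
	By the Cauchy--Schwarz inequality and \eqref{eq:hadamard},
	\[
		\EE (\Theta - 1)^2 \leq \EE e^{2X} - 1 \leq e^{\Xi/2} - 1,
	\]
	where
	\[
		\Xi = \sum_{k < n} (e^{4 \xi_k} - 1) \PP(k \notin S) + \sum_{j \geq n} (e^{4 \xi_j} - 1) \PP(j \in S).
	\]
	We estimate $\Xi$ using $e^y - 1 \leq y e^y$ and \eqref{eq:onepoint}. Since $\theta_l t_l \to 0$, for $k < n$ we have
	$4 \xi_k \leq c + \frac{1}{2} (\Gamma_n - \Gamma_k)$. Moreover, $\xi_k \leq (n-k) \theta_k$ and
	$\Gamma_n - \Gamma_k \geq (n-k)/t$. So by \eqref{eq:theta} the first sum is at most
	\[
		e^{c t^3} \sum_{k < n} (n-k) \theta_k e^{-(n-k)/(2t)} \lesssim t^4 e^{c t^3 - (t-1)^6}.
	\]
	As $12 \theta_n \leq \frac{1}{2}$, the second sum is $O(\theta_n e^{c t^3})$. Therefore, with $\|\cdot\|_2$ denoting
	the norm in $L^2(\PP)$,
	\begin{equation}
		\label{eq:Theta}
		\|\Theta - 1\|_2 \leq e^{-t^6/4}.
	\end{equation}

	In particular $\sum_S \calW'(S) < \infty$ for all large $n$. Looking at the sets $S = \{0, \ldots, n-2, j\}$, we see
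	that $\mu_*$ is finite and has all moments. Heine's formulas for $\mu_*$ now give
	\[
		\frac{D_n(\mu_*)}{D_n(\mu_0)} = \EE \Theta, \qquad
		s_n(\mu_*) = \frac{1}{\EE \Theta} \EE \Big( \Theta \sum_{j \in S} \lambda'_j \Big), \qquad
		s_n(\mu_0) = \EE \sum_{j \in S} \lambda_j.
	\]
	Since $h_n = D_{n+1}/D_n$, estimate \eqref{eq:Theta} shows that $h_n(\mu_*)/h_n(\mu_0) = 1 + O(e^{-t^6/4})$. By the
	Cauchy--Schwarz and Minkowski inequalities,
	\[
		|s_n(\mu_*) - s_n(\mu_0)| \lesssim
		\sum_j \big( e^{-t^6/4} + \theta_j \big) |\lambda_j| \, \PP(j \in S)^{1/2}.
	\]
	By Claim~\ref{clm:eigen}(i), \eqref{eq:rate} and \eqref{eq:onepoint}, for all $j$,
	\[
		|\lambda_j| \, \PP(j \in S)^{1/2} \lesssim w_n e^{c t^3 - |j - n|/t^2}.
	\]
	Together with \eqref{eq:theta} this gives $|s_n(\mu_*) - s_n(\mu_0)| \lesssim w_n e^{c t^3 - t^6/4}$, and the claim
	follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:move}]
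	The measure $\mu_*$ is supported in $\Lambda$. By Claim~\ref{clm:main} and \eqref{eq:ab}, its parameters $a'$, $b'$
	satisfy \eqref{eq:close}. So $\mu_*$ is modulated with scale $w$, and Proposition~\ref{prop:growth} applies to its
	orthonormal polynomials $p_n$. Let $\tau$ be supported in $[-R, R]$.

	To prove (S1), let $n$ be large, $m = 3 m(t_n)$ and $K = K(m)$, so that $K^3 \leq t_n$. For $|k - n| \leq K$, by
	Lemma~\ref{lem:solutions} and \eqref{eq:rate},
	\[
		\Big| \frac{a'_k}{w_n} - \alpha_k \Big| + \Big| \frac{b'_k}{w_n} - \beta_k \Big|
		\lesssim \frac{K}{t_n} \leq \frac{1}{K^2}.
	\]
	Thus Lemma~\ref{lem:filter} applies with $r = w_n$ and $x_1 = \ldots = x_m = 0$. For the resulting polynomial $Q$,
	Proposition~\ref{prop:growth} and \eqref{eq:rate} give
	\[
		\sup_{|x| \leq R} |x^m Q(x)| \lesssim K R^m w_n^{-m} e^{2 \Gamma_n}
		\leq t_n \Big( \frac{R^3}{w_n} \Big)^{m(t_n)} \longrightarrow 0.
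	\]
	The polynomial $x^m Q$ has the same leading term as $p_n$, hence
	\[
		1 \leq \frac{h_n(\mu_* + \tau)}{h_n(\mu_*)} \leq 1 + \frac{1}{m^2} + \tau(\RR) \sup_{|x| \leq R} |x^m Q(x)|^2,
	\]
	which proves (S1).

	To prove (S2), let $z = 2 \ui R$. Between any two zeros of $p_n$ there is one of the points $\lambda'_j$, and
	$\sum_j |z - \lambda'_j|^{-1} < \infty$ by Claim~\ref{clm:eigen}(i). So the sum of $|z - y|^{-1}$ over the zeros $y$ of
	$p_n$ is bounded in $n$. Consequently, for $|x| \leq R$,
	\[
		\bigg| \frac{p_n(x)}{p_n(z)} \bigg| \leq \prod_y \Big( 1 + \frac{3R}{|z - y|} \Big) \leq c.
	\]
	Fix $m \in \NN$ and put $U(x) = (x/z)^m p_n(x)/p_n(z)$. Then $U(z) = 1$ and
	$\int |U|^2 \ud\tau \leq c^2 4^{-m} \tau(\RR)$. By the three-term recurrence,
	\[
		\int |U|^2 \ud\mu_* \leq c_m \frac{w_n^{2m}}{|p_n(z)|^2}.
	\]
	Since $\log w_n = o(\Gamma_n)$, Proposition~\ref{prop:growth} shows that the right-hand side tends to zero along a
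	subsequence. As $m$ is arbitrary, $\mu_* + \tau$ satisfies \eqref{eq:det}.
\end{proof}

\section{Inverse spectral theorems}
\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
	If $T$ has simple spectrum and satisfies \eqref{eq:dense}, apply Theorem~\ref{thm:move} with $\Lambda = \sigma(T)$,
	and then Theorem~\ref{thm:class}.

	Conversely, let $A$ be self-adjoint and modulated with scale $w$. Its spectrum is simple, since $e_0$ is cyclic. Let
	$x \in \Sigma$ and $\epsilon > 0$. There is a finitely supported unit vector $f \in \ell^2(\ZZ)$ with
	$\|(\frakA - x) f\| < \epsilon$. By \eqref{eq:scale}, its translates $f^{(k)}$ by $kN$ satisfy
	\begin{equation}
		\label{eq:weyl}
		\big\| (A - x w_{kN}) f^{(k)} \big\| < \epsilon w_{kN}
	\end{equation}
	for large $k$. So $\dist(x w_{kN}, \sigma(A)) < \epsilon w_{kN}$. Because $w_{kN} \to \infty$ and
	$w_{(k+1)N}/w_{kN} \to 1$, we obtain $\dist(rx, \sigma(A)) = o(r)$ as $r \to +\infty$. This is \eqref{eq:dense}.
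\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
	Given $w$, choose $(t_n)$ satisfying \eqref{eq:t} and growing so slowly that \eqref{eq:w} holds. Let $\mu_0$ be the
	spectral measure of the matrix \eqref{eq:A0}, and let $p_n$ be its orthonormal polynomials. By
	Proposition~\ref{prop:resolvent}, $\supp \mu_0$ has no finite accumulation points. This settles the case
	$F = \emptyset$. Otherwise, choose distinct points $y_1, y_2, \ldots$ whose set of finite accumulation points is $F$.

	Let $\calC_j$ consist of the measures $\mu_0 + \tau$ with $\tau$ supported in $\{y_1, \ldots, y_j\}$. By
	Corollary~\ref{cor:filter}(ii) and Lemma~\ref{lem:order}, condition \eqref{eq:unif} holds with $\mu_* = \mu_0$. These
	measures are determinate. Indeed, for fixed $j$ the polynomial $U = (x - y_1) \cdots (x - y_j) p_n$ satisfies
	\[
		\int |U|^2 \ud(\mu_0 + \tau) \lesssim w_n^{2j}, \qquad |U(\ui)| \geq |p_n(\ui)|,
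	\]
	so \eqref{eq:det} follows from Proposition~\ref{prop:growth} and \eqref{eq:tempered}. By Lemma~\ref{lem:limit}, if the
	masses $m_j > 0$ decrease fast enough, then $\mu = \mu_0 + \sum_j m_j \delta_{y_j}$ is determinate and modulated with
	scale $w$. The essential spectrum of its Jacobi matrix is the set of accumulation points of $\supp \mu$, which is $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
	By Theorem~\ref{thm:class} it is enough to find one stable measure modulated with scale $w$. Since $0 \in \Sigma$,
	there are $E_j \to 0$ with $|\tr \frakX_0(E_j)| < 2$. Put
	\[
		Y_{j,k}(x) = \frakB_{kN+N-1} \Big( E_j + \frac{x}{w_{kN+N-1}} \Big) \cdots
		\frakB_{kN} \Big( E_j + \frac{x}{w_{kN}} \Big).
	\]
	For fixed $j$, these matrices have determinant one and converge to $\frakX_0(E_j)$ uniformly on $[-j, j]$. Since
	$(1/w_n)$ is monotone, $\sum_k \sup_{[-j,j]} \|Y_{j,k+1} - Y_{j,k}\| < \infty$. Every real matrix $Y$ of determinant
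	one close to $\frakX_0(E_j)$ can be written as $C D C^{-1}$, where $D$ is unitary and $C$ depends smoothly on $Y$.
	Hence there are $k_j^*$ and $C_j \geq 1$ such that
	\[
		\|Y_{j,l}(x) \cdots Y_{j,k}(x)\| \leq C_j \qquad \text{for } l \geq k \geq k_j^*, \ |x| \leq j.
	\]
	Choose $k_1 < k_2 < \ldots$ with $k_j \geq k_j^*$ and $C_1 \cdots C_j \leq w_{k_j N}^{1/4}$. Define
	\[
		a_n = \alpha_n \sqrt{w_n w_{n+1}}, \qquad b_n = (\beta_n - E_j) w_n \quad \text{for } k_j N \leq n < k_{j+1} N,
	\]
	and $b_n = 0$ for $n < k_1 N$. This matrix is modulated with scale $w$ and satisfies Carleman's condition. Let $\mu_*$
	be its spectral measure. For $k_j \leq k < k_{j+1}$, the $N$-step transfer matrices of the sequence
	$\sqrt{w_n} \, p_n(x)$ are $Y_{j,k}(x)$. Therefore, for each fixed $R$,
	\[
		\sup_{|x| \leq R} |p_n(x)| \lesssim w_n^{-1/4}.
	\]
	As $h_n(\mu_* + \tau) \leq h_n(\mu_*) (1 + \int p_n^2 \ud\tau)$, we obtain (S1). By (S1) and \eqref{eq:ab}, the measure
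	$\mu_* + \tau$ also satisfies Carleman's condition, which gives (S2).
\end{proof}

\begin{example}
	Let $N = 1$ and $\alpha_n \equiv 1$. For $\beta_n \equiv 0$ we have $\Omega = \RR$. So every self-adjoint operator
	with simple spectrum and $\dist(x, \sigma(T)) = o(|x|)$ is unitarily equivalent to a Jacobi matrix with
	$a_n \to \infty$, $a_{n+1}/a_n \to 1$ and $b_n/a_n \to 0$. For instance, the spectral measure can be equivalent to the
	sum of all integer translates of the Cantor measure. For $\beta_n \equiv 2$ we have $\Omega = [0, \infty)$. By the
	prime number theorem, there is a self-adjoint Jacobi matrix with $a_n \to \infty$, $a_{n+1}/a_n \to 1$ and
	$b_n/a_n \to 2$ whose spectrum is exactly the set of primes. There is none whose spectrum is the set of powers of two.
\end{example}

\begin{remark}
	\label{rem:growth}
	The scale in Theorem~\ref{thm:A} cannot be prescribed. Suppose that $A$ is self-adjoint and modulated with scale
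	$w_n = (n+1)^\kappa$, $\kappa > 0$, and that $\Sigma$ contains a point $x > 0$; negative $x$ is treated in the same
	way. For large $r$, use \eqref{eq:weyl} with $\epsilon = x/10$ and with those $k$, in a fixed sparse enough arithmetic
	progression, for which $|x w_{kN} - r| \leq r/10$. The vectors $f^{(k)}$ span a subspace of dimension at least
	$c r^{1/\kappa}$ on which $\|(A - r) f\| \leq \frac{r}{2} \|f\|$. So $A$ has at least $c r^{1/\kappa}$ spectral points
	in $[\frac{r}{2}, \frac{3r}{2}]$. Thus the operator with simple eigenvalues $\pm e^{\sqrt{n}}$, $n \in \NN$, which is
	covered by Theorem~\ref{thm:A}, does not occur for any power scale.
\end{remark}

\end{document}
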